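\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
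\newcommand{\bV}{\mathbf{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Wa}{\widehat{W}}
\newcommand{\Da}{\widehat{\Delta}}
\newcommand{\Hnil}{\bH^{\mathrm{nil}}}
\newcommand{\BB}{{}_{c'}\mathbf{B}_{c}}
\newcommand{\TT}{T_{c'\leftarrow c}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\title{A cellular proof of the derived equivalences for\\
trigonometric double affine Hecke algebras}
\author{Claude}
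\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that an integral shift of the parameters of a trigonometric double affine Hecke algebra gives a derived equivalence, realised by a translation bimodule. We give a short proof of this theorem, including its compatibility with integrable modules, supports and the algebraic Knizhnik--Zamolodchikov functor. The cells of a convex polytope in the affine Coxeter complex index a finite projective resolution of the bimodule. The exactness of this resolution and the vanishing of self-extensions both reduce to the acyclicity of non-empty convex sets. The argument is the same for all root systems and all parameters.
\end{abstract}

\section*{Introduction}

\subsection*{Trigonometric double affine Hecke algebras}
Fix an irreducible root system $R\subset\fh_\R^*$ of rank $n$, not necessarily reduced, with Weyl group $W$, coroot lattice $Q^\vee$ and affine Weyl group $\Wa=W\ltimes Q^\vee$. Write $\fP$ for the space of $W$-invariant functions $R\to\C$, and $\fP_\R$, $\fP_\Z$ for the real and the integral ones. Each $c\in\fP$ determines Cherednik's algebra $\bH_c$, which is generated by $\Wa$ and the polynomial ring $\cO(\fh)$.

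For $\lambda\in\fh$, the category $\rO_\lambda(\bH_c)$ consists of the finitely generated modules on which $\cO(\fh)$ acts locally finitely with eigenvalues in $\Wa\lambda$. Such a module is finite over $(\C Q^\vee)^W=\cO(T^\vee)^W$, where $T^\vee=\operatorname{Spec}\C Q^\vee$, so it has a support in $T^\vee/W$. For a closed subset $Z\subseteq T^\vee/W$, the subscript in $\Db_Z(\rO_\lambda(\bH_c))$ means that all cohomology is supported in $Z$. The algebraic Knizhnik--Zamolodchikov (KZ) functor $\bV_c^\lambda$ of \cite{LiuKZ} goes from $\rO_\lambda(\bH_c)$ to modules over an affine Hecke algebra with parameters $\exp(2\pi ic)$.

\subsection*{Derived equivalences}
When $c-c'\in\fP_\Z$, Liu \cite{Liu} constructs an $(\bH_{c'},\bH_c)$-bimodule $\BB$ and the translation functor $\TT=\BB\Lotimes_{\bH_c}-$. The purpose of this article is to give a simpler proof of his main theorem.

\begin{theointro}[Liu; = Theorem \ref{theo:main} + Theorem \ref{theo:O} + Proposition \ref{prop:KZ}]
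Let $c,c'\in\fP$ with $c-c'\in\fP_\Z$.
\begin{enumerate}
\item The functor $\TT:\Db(\bH_c\text{-}\mathrm{Mod})\to\Db(\bH_{c'}\text{-}\mathrm{Mod})$ is an equivalence.
\item For every $\lambda\in\fh$ and every closed $Z\subseteq T^\vee/W$, it induces an equivalence $\Db_Z(\rO_\lambda(\bH_c))\to\Db_Z(\rO_\lambda(\bH_{c'}))$.
\item There is an isomorphism $\bV^\lambda_{c'}\circ\TT\cong\bV^\lambda_c$.
\end{enumerate}
\end{theointro}

We write down the terms of a projective resolution of $\BB$ of length at most $n$, and we compute $\RHom(\BB,\BB)$ from it.

\begin{exam}
In type $A_1$, take $c'=c-1$ and view $H'=\bH_{c'}$ inside the nil-Hecke algebra, whose Demazure operators are $\vartheta_0,\vartheta_1$. The polytope can be taken to be one closed alcove. Its interior and its two vertices give the resolution
\[
0\to H'\to (H'+H'\vartheta_0)\oplus(H'+H'\vartheta_1)\to\BB\to0 .
\]
\end{exam}

\subsection*{Earlier work}
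The theorem is modelled on Losev's result for rational Cherednik algebras \cite{Losev}. Liu's proof is the only one we know. It develops a theory of Harish-Chandra bimodules and their spectral completions, stratifies $\fP$ by a hyperplane arrangement, and treats antipodal chambers by a duality. The other cases require three applications of the degeneration method of Bezrukavnikov and Losev \cite{BL}, a noetherianity theorem for the sum of the translation bimodules along a semigroup, and the double centraliser property of the KZ functor. None of these is used here.

From \cite{Liu} we take the definitions, in particular that of a category $\bA$ of chambers, which has a precursor in Webster's work on Coulomb branches \cite{Web1,Web2}. Theorem \ref{theo:basis}(ii) and Corollary \ref{coro:iota} are also due to Liu, and we reprove them. The proof of Proposition \ref{prop:KZ} rests on his observation that weights far from the walls do not see the shift of parameters. For related bimodules, Webster deduces derived equivalences from derived localisation \cite[Corollary 4.5]{Web2} and conjectures them for generic parameters over any coefficient ring \cite[Conjecture 6.23]{Web3}.

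Several other ideas are borrowed. The description of $\bA$ by vanishing conditions follows Ginzburg, Kapranov and Vasserot \cite{GKV}. Proving that a cellular complex on a periodic arrangement is exact by convexity is the method of Bayer, Popescu and Sturmfels \cite{BPS}; see also \cite{BS}. Resolutions indexed by the cells of a building or an apartment go back to Schneider and Stuhler \cite{SS} and, for affine Hecke algebras, to Opdam and Solleveld \cite{OS}. The chambers attached to the cells are Tits projections \cite{Tits}. Complexes which stay exact under two Hom functors are a familiar source of tilting modules; compare \cite{HX}. What we add is the complex of Theorem \ref{theo:complex} and its combination with Proposition \ref{prop:summand}.

\subsection*{Strategy of the proof}
The objects of $\bA$ are the chambers of an arrangement in $\fP_\R\times\fh_\R$. Put $d=c-c'$. The bimodule is a specialisation of $\Hom_\bA(x,y)$, where the chamber $x$ meets $\{0\}\times\fh_\R$ and the chamber $y$ meets the slice $\{d\}\times\fh_\R$. There are three steps.
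\begin{enumerate}
\item The category $\bA$ is filtered by the distance between chambers, and composition in $\gr\bA$ is monomial.
\item By Maschke's theorem, a chamber whose closure meets the slice is a direct summand of a sum of copies of $y$.
\item The projections of $x$ to the cells of a large polytope in the slice form a complex in $\gr\bA$. By convexity it is exact under both $\Hom(-,y)$ and $\Hom(x,-)$, and it lifts to $\bA$.
\end{enumerate}
These steps, applied also in the opposite category, show that $\BB$ is a tilting module. The remaining assertions follow by localisation.

\subsection*{Organisation}
Section \ref{sec:DAHA} lists the standard facts we use. Section \ref{sec:A} contains steps (i) and (ii), and Section \ref{sec:cell} contains step (iii). The theorem is deduced in Section \ref{sec:equiv}.

\section{Reminder on the trigonometric DAHA}\label{sec:DAHA}

\subsection{Affine root systems}
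Let $R_{\mathrm{red}}$ be the set of indivisible roots. As in \cite{Liu}, the affine roots are the following functions on $\fh_\R$:
\[
\Phi=\{\alpha+k\;;\;\alpha\in R_{\mathrm{red}},\ k\in\Z\}\cup\{\alpha/2+k+1/2\;;\;\alpha\in R\setminus R_{\mathrm{red}},\ k\in\Z\}.
\]
Their reflections generate $\Wa$, and their zero sets cut $\fh_\R$ into the simplices of the Coxeter complex. Fix an alcove $\nu_0$, with simple roots $\Da$ and positive roots $\Phi^+=-\Phi^-$. For $\alpha\in\Phi$, let $\bc_\alpha\in\fP^*$ be evaluation at the element of $R$ from which $\alpha$ is built, and write $d_\alpha=\bc_\alpha(d)$ for $d\in\fP$. We have $\Phi+1=\Phi$ and $\bc_{\alpha+1}=\bc_{w\alpha}=\bc_\alpha$ for $w\in\Wa$.

\subsection{Trigonometric DAHA}
Put $\bS=\cO(\fP\times\fh)$, with $\Wa$ acting on the second factor, and $\cQ=\Frac(\bS)\rtimes\Wa$. We write elements of $\cQ$ as $a=\sum_w a_ww$ and call $\{w\;;\;a_w\neq0\}$ the \emph{support} of $a$. An element of $\cQ$ is determined by the operator it induces on $\bS$. The Demazure operators are $\vartheta_\alpha=\alpha^{-1}(1-s_\alpha)$ for $\alpha\in\Phi$.

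The algebra $\bH$ is generated by $\bS$ and $\C\Wa$, with the relations
\begin{equation}\label{equa:rel}
s_\alpha f={}^{s_\alpha}\!f\,s_\alpha+\bc_\alpha\vartheta_\alpha(f)\qquad(\alpha\in\Da,\ f\in\bS),
\end{equation}
and $\bH_c=\bH/(\bc-c)$. The PBW theorem says that $\Wa$ is a basis of $\bH$ as a left and as a right $\bS$-module \cite{Che}. The module $\bH\otimes_{\C\Wa}\C\cong\bS$ therefore gives a homomorphism
\begin{equation}\label{equa:poly}
\bH\to\cQ,\qquad f\mapsto f,\quad s_\alpha\mapsto1-(\alpha-\bc_\alpha)\vartheta_\alpha .
\end{equation}
Filtering $\bH_c$ by polynomial degree gives the graded ring $\cO(T^\vee\times\fh)\rtimes W$. Hence $\bH_c$ is noetherian and has finite global dimension.

\subsection{Nil-Hecke algebra}
Let $\Hnil\subset\bS[\Phi^{-1}]\rtimes\Wa$ be the algebra generated by $\bS$ and the $\vartheta_\alpha$ for $\alpha\in\Da$. It contains $\Wa$ and all the $\vartheta_\alpha$ for $\alpha\in\Phi$. The simple Demazure operators square to zero and satisfy the braid relations, and their products $\vartheta_w$ along reduced words form a basis of the left $\bS$-module $\Hnil$ \cite[\S11.1]{Kum}. Expanding $\vartheta_w$ shows the following, for $a\in\Hnil$:
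\begin{equation}\label{equa:top}
\text{if $w$ has maximal length in the support of $a$, then}\quad a_w\prod_{\alpha\in\Phi^+\cap w\Phi^-}\alpha\ \in\ \bS .
\end{equation}

\section{Category of chambers}\label{sec:A}

\subsection{Chambers and galleries}
Let $\fa=\fP_\R\times\fh_\R$ and $\Psi=\{\alpha-\bc_\alpha\;;\;\alpha\in\Phi\}$. The zero sets in $\fa$ of the elements of $\Phi\cup\Psi$ are the \emph{walls}, and those coming from $\Phi$ are the \emph{root walls}. They form a locally finite $\Wa$-stable arrangement with finitely many directions. For chambers $C,C'$ of this arrangement, let $\Sep(C,C')$ be the set of walls separating them. Let $\ell(C,C')$ be its cardinality and $\ell_\Phi(C,C')$ the number of root walls in it. Set
\[
\fd(C,C')=\prod_{\substack{\mu\in\Psi\\ \mu(C)<0<\mu(C')}}\mu,
\qquad
\fe(C,C')=\prod_{\substack{\alpha\in\Phi\\ \alpha(C)>0>\alpha(C')}}\alpha .
\]
The elements of $\Psi$ are pairwise non-associate primes of $\bS[\Phi^{-1}]$.

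Suppose that $C$ and $C'$ are adjacent. If they are separated by a root wall $\{\alpha=0\}$ with $\alpha(C)>0$, then $C'=s_\alpha C$ and we put $\tau_{C,C'}=\vartheta_\alpha$. Otherwise we put $\tau_{C,C'}=\fd(C,C')$. For a gallery $\Gamma=(C_0,\dots,C_k)$, put $\tau_\Gamma=\tau_{C_{k-1},C_k}\cdots\tau_{C_0,C_1}$. Liu's category $\bA$ has the chambers as objects and
\[
\bA(C,C')=\Hom_\bA(C,C')=\sum_{w\in\Wa}\ \sum_{\Gamma\text{ from $C$ to $w^{-1}C'$}}w\,\tau_\Gamma\,\bS\ \subseteq\ \Hnil ,
\]
with composition given by multiplication. The element $w$ is an isomorphism $C\to wC$. For each pair $C,C'$ we choose a minimal gallery $\Gamma$ from $C$ to $C'$ and write $\tau_{C,C'}=\tau_\Gamma$.

\subsection{Basis theorem}

\begin{theo}\label{theo:basis}
Let $C,C'$ be chambers.
\begin{enumerate}
\item An element $a\in\Hnil$ lies in $\bA(C,C')$ if and only if $\fd(wC,C')$ divides $a_w$ in $\bS[\Phi^{-1}]$ for every $w\in\Wa$.
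\item The elements $\tau_{wC,C'}\,w$, for $w\in\Wa$, form a basis of $\bA(C,C')$ as a left and as a right $\bS$-module. The coefficient of $w$ in $\tau_{wC,C'}\,w$ is $\fd(wC,C')/\fe(wC,C')$, and every other $u$ in its support satisfies $\ell(uC,C')<\ell(wC,C')$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\bA'(C,C')$ be the space described in (i). These spaces are closed under composition, because $\fd$ is $\Wa$-equivariant and $\fd(C,C'')$ divides $\fd(C',C'')\fd(C,C')$. They contain the morphisms $f\in\bS$, $w\in\Wa$ and $\tau_{C,C'}$ for adjacent $C,C'$. So $\bA\subseteq\bA'$.

Expand each factor $\vartheta_\alpha$ of $\tau_{wC,C'}$ as $\alpha^{-1}-\alpha^{-1}s_\alpha$. The term of $\tau_{wC,C'}\,w$ in which no reflection is chosen is $\bigl(\fd(wC,C')/\fe(wC,C')\bigr)w$. Any other term is a multiple of some $u\in\Wa$, and folding the gallery at the chosen reflections gives a gallery from $uC$ to $C'$ with those crossings removed. Hence
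\begin{equation}\label{equa:fold}
\ell(uC,C')<\ell(wC,C')\quad\text{and}\quad\ell_\Phi(uC,C')<\ell_\Phi(wC,C').
\end{equation}
This proves the second sentence of (ii), and with it linear independence.

Let $a\in\bA'(C,C')$ be non-zero, and choose $w$ in its support with $\ell_\Phi(wC,C')$ maximal. Then $a_w\,\fe(wC,C')\in\bS$. This is \eqref{equa:top} if $C$ and $C'$ lie over $\nu_0$, and we reduce to that case by multiplying $a$ on both sides by elements of $\Wa$. Since $\fd(wC,C')$ divides $a_w$ and is prime to the roots, we get $a_w\in\bS\,\fd(wC,C')/\fe(wC,C')$. We can therefore remove $w$ from the support by subtracting a left, or a right, $\bS$-multiple of $\tau_{wC,C'}\,w$. By \eqref{equa:fold}, repeating this reduces $a$ to zero in finitely many steps. Thus the elements in (ii) span $\bA'(C,C')$ on either side. Finally, $\tau_\Gamma w=w\tau_{w^{-1}\Gamma}$ shows that their right span lies in $\bA(C,C')$.
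\end{proof}

Let $F_m\bA(C,C')$ consist of the elements supported on $\{w\;;\;\ell(wC,C')\le m\}$. By the triangle inequality, this filtration is compatible with composition. Let $t_{C,C'}$ be the symbol of $\tau_{C,C'}$, in degree $\ell(C,C')$. Theorem \ref{theo:basis} gives
\[
\gr\bA(C,C')=\bigoplus_{w\in\Wa}\bS\,t_{wC,C'}\,w .
\]
Comparing leading coefficients, we see that the $t_{C,C'}$ commute with $\bS$, that $w\,t_{C,C'}=t_{wC,wC'}\,w$, and that
\begin{equation}\label{equa:mult}
t_{C',C''}\,t_{C,C'}=
\begin{cases}
t_{C,C''}&\text{if }\Sep(C,C')\cap\Sep(C',C'')=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $f\mapsto f$, $w\mapsto w^{-1}$, $t_{C,C'}\mapsto t_{C',C}$ defines an isomorphism $\gr\bA\cong\gr\bA^{\mathrm{op}}$.

\subsection{Translation bimodules}\label{subsec:B}
For $d\in\fP_\Z$, the \emph{slice} at $d$ is $V_d=\{d\}\times\fh_\R$. The walls cut out the Coxeter complex on it. More precisely, the hyperplane $\{\alpha=0\}$ of $V_d$ lies on exactly three walls, namely those of
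\begin{equation}\label{equa:three}
\alpha,\qquad\alpha+d_\alpha-\bc_\alpha,\qquad-\alpha+d_\alpha-\bc_\alpha .
\end{equation}
Let $\kappa_d$ be the chamber containing $\{d\}\times\nu_0$. Let $\iota_d:\bH\to\cQ$ be the map \eqref{equa:poly} followed by the substitution $\bc\mapsto\bc-d$.

\begin{coro}\label{coro:iota}
The map $\iota_d$ is an isomorphism from $\bH$ onto $\bA(\kappa_d,\kappa_d)$.
\end{coro}

\begin{proof}
For $\alpha\in\Da$ we have $\fd(s_\alpha\kappa_d,\kappa_d)=\alpha+d_\alpha-\bc_\alpha$. So $\iota_d(s_\alpha)$ lies in $\bA(\kappa_d,\kappa_d)$ by Theorem \ref{theo:basis}(i), and its symbol is $-t_{s_\alpha\kappa_d,\kappa_d}\,s_\alpha$. By \eqref{equa:three}, $\ell(w\kappa_d,\kappa_d)$ is three times the length of $w$. Hence distances add along a reduced word, and $\iota_d(w)$ has symbol $\pm t_{w\kappa_d,\kappa_d}\,w$. Thus $\iota_d$ sends a basis to a basis.
\end{proof}

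The ring $\cO(\fP)$ is central in $\cQ$, so we may specialise to $\bA_c=\bA/(\bc-c)$. For $d=c-c'\in\fP_\Z$, the corollary identifies $\bA_c(\kappa_0,\kappa_0)$ with $\bH_c$ and $\bA_c(\kappa_d,\kappa_d)$ with $\bH_{c'}$. The \emph{translation bimodule} of \cite{Liu} is
\[
\BB=\bA_c(\kappa_0,\kappa_d).
\]

\subsection{Chambers touching a slice}
We say that a chamber \emph{touches} $V_d$ if its closure meets $V_d$. From now on we allow formal finite direct sums of chambers as objects of $\bA$.

\begin{prop}\label{prop:summand}
Let $d\in\fP_\Z$. A chamber $z$ touching $V_d$ is a direct summand of $\kappa_d^{\oplus m}$ for some $m$.
\end{prop}

\begin{proof}
Put $y=\kappa_d$. Replacing $z$ by a $\Wa$-translate, we may assume that the closure of $z$ contains a point $p\in\{d\}\times\overline{\nu_0}$. The stabiliser $G\subset\Wa$ of $p$ is finite and generated by simple reflections. Only walls through $p$ can separate two of the chambers $vy$, $vz$ with $v\in G$. By \eqref{equa:three}, each such wall meets $V_d$ in the mirror of a reflection in $G$. Therefore:
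\begin{equation}\label{equa:side}
\text{for each wall, some $vy$ with $v\in G$ lies on the same side of it as $z$.}
\end{equation}

Let $M$ be the set of elements of $\bA(z,y)$ supported on $G$. It is a left module over $H_G=\iota_d(\bS\otimes\C G)$. A minimal gallery from $vz$ to $y$ crosses only walls through $p$, so by Theorem \ref{theo:basis}(ii) the elements $\tau_{vz,y}\,v$, for $v\in G$, form an $\bS$-basis of $M$.

Grade $\bS$ by taking $p$ as origin, and let $\bS_+$ be the ideal of $p$. The basis above is homogeneous, and $\iota_d(G)$ consists of elements of degree zero. Since $\bc_\alpha-d_\alpha\in\bS_+$, the relation \eqref{equa:rel} shows that $\bS_+M$ is stable under $\iota_d(G)$. By Maschke's theorem, it has a graded $\iota_d(G)$-stable complement $E$ in $M$. As $M$ is graded free over $\bS$, the map $H_G\otimes_{\C G}E=\bS\otimes E\to M$ is bijective. Hence $M$ is a finitely generated projective $H_G$-module.

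Choose $a_1,\dots,a_m\in M$ and $\phi_1,\dots,\phi_m\in\Hom_{H_G}(M,H_G)$ with $\sum_i\phi_i(a)a_i=a$ for all $a\in M$. Inverting the non-zero elements of the central subring $\bS^G$ turns both $M$ and $H_G$ into $\Frac(\bS)\rtimes G$. So $\phi_i$ is right multiplication by some $b_i\in\cQ$, and $\sum_ib_ia_i=1$. It remains to show that each $b=b_i$ lies in $\bA(y,z)$.

For $v\in G$, Theorem \ref{theo:basis}(i) gives $v^{-1}\fd(z,vy)\in M$. Since $Mb\subseteq\bA(y,y)$, it follows that
\begin{equation}\label{equa:db}
\fd(z,vy)\,b\in\bA(y,vy).
\end{equation}
By \eqref{equa:side}, the polynomials $\fd(z,vy)$ have no common factor. As $\Hnil$ is free over $\bS$, this forces $b\in\Hnil$. Now let $w\in\Wa$, and let $\mu\in\Psi$ divide $\fd(wy,z)$. Choose $v$ as in \eqref{equa:side} for the wall of $\mu$. Then $\mu$ divides $\fd(wy,vy)$ but not $\fd(z,vy)$, so it divides $b_w$ by \eqref{equa:db}. Theorem \ref{theo:basis}(i) now gives $b\in\bA(y,z)$.
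\end{proof}

\section{Cellular complexes}\label{sec:cell}
In this section we fix $d\in\fP_\Z$, an arbitrary chamber $x$, and a point $x_*\in x$.

\subsection{Cells of a slice}
A \emph{cell} is an open simplex of the Coxeter complex on $V_d$, or the empty set, which has dimension $-1$. Let $\sigma(F)$ be the set of walls which have the cell $F$ and the chamber $x$ strictly on opposite sides, with $\sigma(\emptyset)=\emptyset$. There is a unique chamber $x_F$ with
\[
\Sep(x,x_F)=\sigma(F).
\]
Indeed $x_\emptyset=x$, and for $p\in F$ the chamber $x_F$ contains $p+\varepsilon(x_*-p)$ for small $\varepsilon>0$. In particular, $x_F$ touches $V_d$ when $F\neq\emptyset$. If $F$ is a face of $F'$, then
\begin{equation}\label{equa:sigma}
\sigma(F)\subseteq\sigma(F'),\qquad\Sep(x_F,x_{F'})=\sigma(F')\setminus\sigma(F).
\end{equation}

\subsection{Convexity}
Each wall bounds one closed half-space containing $x$. Call a set $X$ of walls \emph{feasible} if the corresponding half-spaces have a common point in $V_d$.

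\begin{lemm}\label{lemm:P}
There is a compact convex subcomplex $P\subset V_d$ which contains such a common point for every feasible set $X$.
\end{lemm}

\begin{proof}
There are only finitely many functions $\mu-\mu(x_*)$ with $\mu\in\Phi\cup\Psi$. Their zero sets divide $V_d$ into finitely many closed polyhedra. These contain no line, because $R$ spans $\fh_\R^*$. So each of them is the sum of a compact polytope and its recession cone. Take an integer $N$ so large that
\[
P=\{(d,h)\;;\;|\alpha(h)|\le N\text{ for all }\alpha\in R_{\mathrm{red}}\}
\]
contains all these polytopes.

Let $q\in V_d$ lie in the polyhedron $D$, and write $q=p+v$ with $p\in P\cap D$ and $v$ in the recession cone of $D$. If $\mu-\mu(x_*)\ge0$ on $D$, then the linear part of $\mu$ is non-negative on $v$, so $\mu(x_*)\le\mu(p)\le\mu(q)$. Otherwise the reverse inequalities hold. Hence $p$ lies in every closed half-space which is bounded by a wall and contains both $x$ and $q$.
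\end{proof}

Fix such a $P$. Its augmented simplicial chain complex over $\C$ has the cells of $P$ as a basis, the empty cell included, and we write $[F':F]$ for the incidence numbers. For a set $X$ of walls, let $\mathcal C(X)$ be the associated graded complex for the filtration by $\#(\sigma(F)\cap X)$. It has the same basis, and its differential keeps the term $[F':F]F$ of the boundary of $F'$ exactly when
\begin{equation}\label{equa:keep}
\bigl(\sigma(F')\setminus\sigma(F)\bigr)\cap X=\emptyset .
\end{equation}

\begin{lemm}\label{lemm:acyclic}
If $X$ is feasible, then $\mathcal C(X)$ is exact.
\end{lemm}

\begin{proof}
We have $\mathcal C(X)=\bigoplus_Y\mathcal C_Y$, where $Y$ runs over the finite subsets of $X$ and $\mathcal C_Y$ is spanned by the cells with $\sigma(F)\cap X=Y$. The cells with $\sigma(F)\cap X\subseteq Y$ form the intersection of $P$ with the half-spaces attached to $X\setminus Y$. This set is convex, and it is non-empty by Lemma \ref{lemm:P}. So its augmented chain complex is exact. That complex has a filtration with subquotients $\mathcal C_{Y'}$, one for each $Y'\subseteq Y$. Induction on $\#Y$ shows that $\mathcal C_Y$ is exact.
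\end{proof}

\subsection{The complex}

\begin{theo}\label{theo:complex}
There are complexes in $\bA$
\[
0\to x\to K^0\to\dots\to K^n\to0,\qquad
0\to L_n\to\dots\to L_0\to x\to0,
\]
where the $K^i$ and $L_i$ are finite sums of chambers touching $V_d$, such that:
\begin{enumerate}
\item the first becomes exact under $\bA(-,\kappa_d)$ and under $\bA(x,-)$;
\item the second becomes exact under $\bA(\kappa_d,-)$ and under $\bA(-,x)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $K^i$ be the sum of the $x_F$ over the cells $F$ of $P$ of dimension $i$. Thus $K^{-1}=x$, and $K^i=0$ for $i<-1$ and for $i>n$. In $\gr\bA$, define $\bar\partial^i:K^i\to K^{i+1}$ to have components $[F':F]\,t_{x_F,x_{F'}}$. By \eqref{equa:mult} and \eqref{equa:sigma}, we have $\bar\partial^{i+1}\bar\partial^i=0$.

\smallskip
\emph{Step 1: the complex $\gr\bA(K^\bullet,z)$ is exact for every chamber $z$ touching $V_d$.}
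It is the direct sum over $w\in\Wa$ of the subcomplexes $\bigoplus_F\bS\,w\,t_{x_F,z'}$, where $z'=w^{-1}z$. Let $F$ be a face of $F'$. By \eqref{equa:mult}, the product $t_{x_{F'},z'}\,t_{x_F,x_{F'}}$ equals $t_{x_F,z'}$ if no wall of $\sigma(F')\setminus\sigma(F)$ separates $x_{F'}$ from $z'$, and it is zero otherwise. A wall of $\sigma(F')$ separates $x_{F'}$ from $z'$ exactly when it does not separate $x$ from $z'$. So the condition is \eqref{equa:keep} for
\[
X=\{\text{walls not in }\Sep(x,z')\},
\]
and the subcomplex is $\bS\otimes\mathcal C(X)$. Any point of $V_d$ in the closure of $z'$ shows that $X$ is feasible. Lemma \ref{lemm:acyclic} applies.

\smallskip
\emph{Step 2: the complex $\gr\bA(x,K^\bullet)$ is exact.}
It is the direct sum over $w\in\Wa$ of the subcomplexes $\bigoplus_F\bS\,t_{wx,x_F}\,w$. The product $t_{x_F,x_{F'}}\,t_{wx,x_F}$ equals $t_{wx,x_{F'}}$ if no wall of $\sigma(F')\setminus\sigma(F)$ separates $wx$ from $x_F$, and it is zero otherwise. Such a wall has $x_F$ and $x$ on the same side. So the condition is \eqref{equa:keep} for
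\[
X=\Sep(wx,x),
\]
and the subcomplex is $\bS\otimes\mathcal C(X)^*$. The vector $v=x_*-wx_*$ is parallel to $V_d$, since $\Wa$ acts trivially on $\fP_\R$. It points towards the side of $x$ across each of the finitely many walls in $X$. For $q\in V_d$ and $r\gg0$, the point $q+rv$ therefore shows that $X$ is feasible. Lemma \ref{lemm:acyclic} applies again.

\smallskip
\emph{Step 3: lifting.}
Shift the filtration on $\bA(x_F,x_{F'})$ by $\#\sigma(F')-\#\sigma(F)$, so that $\bar\partial$ has degree zero. All filtrations are exhaustive and bounded below. Hence, at any term of a filtered complex where the associated graded is exact, a cycle of degree at most $m$ is the boundary of an element of degree at most $m$.

We construct lifts $\partial^i$ of $\bar\partial^i$ with $\partial^i\partial^{i-1}=0$ by induction, starting from $\partial^i=0$ for $i<-1$. Let $u$ be any lift of $\bar\partial^i$. Then $u\partial^{i-1}$ has degree at most $-1$, and it is a cycle in the middle of
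\[
\bA(K^i,K^{i+1})\to\bA(K^{i-1},K^{i+1})\to\bA(K^{i-2},K^{i+1}).
\]
The summands of $K^{i+1}$ touch $V_d$, so Step 1 gives $u'$ of degree at most $-1$ with $u\partial^{i-1}=u'\partial^{i-1}$. Put $\partial^i=u-u'$.

The complexes $\bA(K^\bullet,\kappa_d)$ and $\bA(x,K^\bullet)$ are now filtered, with exact associated graded by Steps 1 and 2. This proves (i). We have used only that $\bA$ is a filtered category with the given associated graded. Since $\gr\bA^{\mathrm{op}}\cong\gr\bA$, the same argument in $\bA^{\mathrm{op}}$ proves (ii).
\end{proof}

\section{Derived equivalences}\label{sec:equiv}
Fix $c,c'\in\fP$ with $d=c-c'\in\fP_\Z$. We abbreviate
\[
x=\kappa_0,\quad y=\kappa_d,\quad H=\bA_c(x,x)=\bH_c,\quad H'=\bA_c(y,y)=\bH_{c'},\quad B=\bA_c(x,y),
\]
and $T=\TT=B\Lotimes_H-$.

\subsection{Equivalence on all modules}

\begin{theo}\label{theo:main}
On each side, $B$ has a resolution of length at most $n$ by finitely generated projective modules. The functor $T$ is an equivalence of the unbounded derived categories $\rD(H)\to\rD(H')$, and it restricts to an equivalence $\Db(H)\to\Db(H')$.
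\end{theo}

\begin{proof}
The exact complexes of Theorem \ref{theo:complex} are bounded complexes of free $\cO(\fP)$-modules. They are thus contractible over $\cO(\fP)$, and they stay exact after specialisation at $c$.

Take the complex $x\to K^0\to\dots\to K^n$ for the slice $V_d$. By Proposition \ref{prop:summand}, each $K^i$ with $i\ge0$ is a summand of a sum of copies of $y$. Hence $\bA_c(K^i,y)$ is a finitely generated projective left $H'$-module, and composition gives an isomorphism
\[
\bA_c(x,K^i)\xrightarrow{\ \sim\ }\Hom_{H'}\bigl(\bA_c(K^i,y),B\bigr).
\]
Exactness under $\bA_c(-,y)$ says that these projective modules resolve $B$. Exactness under $\bA_c(x,-)$ then says that right multiplication is a quasi-isomorphism
\begin{equation}\label{equa:REnd}
H\xrightarrow{\ \sim\ }\RHom_{H'}(B,B).
\end{equation}

Next take the complex $L_n\to\dots\to L_0\to y$ for the chamber $y$ and the slice $V_0$. Each $L_i$ is a summand of a sum of copies of $x$. So $\bA_c(x,L_\bullet)$ is a resolution of $B$ by finitely generated projective right $H$-modules, and we have an exact sequence
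\begin{equation}\label{equa:cores}
0\to H'\to\bA_c(L_0,y)\to\dots\to\bA_c(L_n,y)\to0
\end{equation}
in which each $\bA_c(L_i,y)$ is a summand of a sum of copies of $B$.

We conclude by the usual tilting argument. The right adjoint $\RHom_{H'}(B,-)$ of $T$ commutes with direct sums, because $B$ is perfect over $H'$. The unit of the adjunction is an isomorphism on $H$ by \eqref{equa:REnd}, hence on all of $\rD(H)$. So $T$ is fully faithful. Its essential image is a triangulated subcategory closed under sums and summands. It contains $B$, hence $H'$ by \eqref{equa:cores}, so it is $\rD(H')$. Both adjoints have cohomological amplitude at most $n$, so they preserve bounded complexes.
\end{proof}

\begin{rema}
The same proof applies with any commutative $\cO(\fP)$-algebra in place of the residue field at $c$. In particular, $\bA(\kappa_0,\kappa_d)$ induces an autoequivalence of $\Db(\bH)$.
\end{rema}

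\subsection{Localisation}
Put $S=\cO(\fh)$ and $\cQ_c=\Frac(S)\rtimes\Wa$. The leading coefficients in Theorem \ref{theo:basis}(ii) remain non-zero at $\bc=c$. So all the spaces $\bA_c(C,C')$ embed in $\cQ_c$, compatibly with composition.

\begin{lemm}\label{lemm:loc}
Let $\cR$ and $U\subset\cR$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\cR=S$, and $U$ is a $\Wa$-stable multiplicative subset;
\item $\cR=(\C Q^\vee)^W$, and $U$ is the set of powers of an element $f$.
\end{enumerate}
Then, for $M\in\Db(H)$, the cohomology of $M$ is $U$-torsion if and only if that of $T(M)$ is.
\end{lemm}

\begin{proof}
Let $N$ be one of the $\cR$-bimodules $H$, $H'$, $B$. We claim that $U$ acts bijectively on the right of $U^{-1}\cR\otimes_\cR N$ and on the left of $N\otimes_\cR U^{-1}\cR$.

In case (a), the filtration $F_\bullet$ of $N$ has subquotients which are sums of the bimodules $Sw$, and the claim is clear for these.

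In case (b), let $f_0$ and $f_d$ be the images of $f$ in $H$ and in $H'$. It suffices to show that the difference between left and right multiplication by $f$ is locally nilpotent on $N$. For $a\in\cQ_c$, let $\deg a$ be the largest degree of the rational functions $a_w$. A simple reflection of $H$ is represented in $\cQ_c$ by $s_\alpha+c_\alpha\alpha^{-1}(1-s_\alpha)$, and similarly for $H'$. So $f_0$ and $f_d$ both agree with $f\in\C\Wa\subset\cQ_c$ up to terms of negative degree. Moreover $\deg(fa-af)<\deg a$ for $a\ne0$, since $f$ is central in $\C\Wa$ and translations do not change the leading term of a rational function. Thus the difference in question lowers degrees.

Degrees of non-zero elements of $N$ are bounded below. Indeed, a non-zero element of $B$ has a coefficient which is a non-zero polynomial multiple of some $\fd(wx,y)/\fe(wx,y)$, and
\begin{align*}
\deg\fd(wx,y)&=\#\{\alpha\in\Phi\;;\;\alpha(w\nu_0)<0,\ \alpha(\nu_0)>d_\alpha\},\\
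\deg\fe(wx,y)&=\#\{\alpha\in\Phi\;;\;\alpha(w\nu_0)<0,\ \alpha(\nu_0)>0\}.
\end{align*}
The second number exceeds the first by at most $\#\{\alpha\in\Phi\;;\;0<\alpha(\nu_0)<d_\alpha\}$, which is finite and independent of $w$. The algebras $H$ and $H'$ are the case $d=0$, at $c$ and at $c'$. The claim follows.

For $N=H$ and $N=H'$, the claim says that $U$ is a left and right denominator set. So we have flat localisations $H_U$ and $H'_U$. For $N=B$, it says that the natural maps
\[
H'_U\otimes_{H'}B\to H'_U\otimes_{H'}B\otimes_HH_U\leftarrow B\otimes_HH_U
\]
are bijective. Hence $H'_U\otimes_{H'}T(M)\cong T(H_U\otimes_HM)$. Since $T$ is an equivalence, this object is zero if and only if $H_U\otimes_HM$ is zero.
\end{proof}

\subsection{Derived equivalences on integrable modules}
As $H$ is noetherian, $\rO_\lambda(H)$ is a Serre subcategory of $H\text{-}\mathrm{Mod}$. Let $\Db_{\rO_\lambda}(H)\subset\Db(H)$ consist of the complexes with cohomology in it.

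\begin{lemm}\label{lemm:DO}
The natural functor $\Db(\rO_\lambda(H))\to\Db_{\rO_\lambda}(H)$ is an equivalence, and likewise for $H'$.
\end{lemm}

\begin{proof}
Let $M,N\in\rO_\lambda(H)$ and $i>0$. Choose $r$ generators of $M$, and an ideal $I\subset S$ which kills them and whose zero set is a finite subset of $\Wa\lambda$. The modules $M_k=(H\otimes_SS/I^k)^{\oplus r}$ lie in $\rO_\lambda(H)$ and surject onto $M$. Since $H$ is free over $S$,
\[
\varinjlim_k\Ext^i_H(M_k,N)=\varinjlim_k\Ext^i_S(S/I^k,N)^{\oplus r}=\mathrm H^i_I(N)^{\oplus r}.
\]
This local cohomology vanishes, because $N$ is a union of $S$-modules of finite length. So every class in $\Ext^i_H(M,N)$ is killed by an epimorphism onto $M$ in $\rO_\lambda(H)$. Yoneda extensions in $\rO_\lambda(H)$ have the same property, so the two kinds of Ext groups agree by dimension shifting. The lemma follows by induction on the length of complexes.
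\end{proof}

\begin{theo}\label{theo:O}
For $\lambda\in\fh$ and $Z\subseteq T^\vee/W$ closed, $T$ induces an equivalence $\Db_Z(\rO_\lambda(H))\to\Db_Z(\rO_\lambda(H'))$.
\end{theo}

\begin{proof}
By Theorem \ref{theo:main} and Lemma \ref{lemm:DO}, it suffices to check that each of the following three conditions holds for the cohomology of $M\in\Db(H)$ if and only if it holds for that of $T(M)$.

\emph{Finite generation.} The rings $H$ and $H'$ are noetherian of finite global dimension. So this condition singles out the compact objects of $\rD(H)$ and $\rD(H')$, which correspond under any equivalence.

\emph{Local finiteness over $S$, with eigenvalues in $\Wa\lambda$.} An $S$-module has this property if and only if it vanishes at every prime $\fp$ which is not a point of $\Wa\lambda$. For such a prime, put $U_\fp=S\setminus\bigcup_ww\fp$. This set meets the maximal ideal of each point of $\Wa\lambda$: the space of affine linear functions vanishing at that point is not a countable union of proper subspaces. So the property is equivalent to being $U_\fp$-torsion for all these $\fp$. Apply Lemma \ref{lemm:loc}(a).

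\emph{Support in $Z$.} This means that inverting any $f\in(\C Q^\vee)^W$ which vanishes on $Z$ gives zero. Apply Lemma \ref{lemm:loc}(b).
\end{proof}

\subsection{Algebraic Knizhnik--Zamolodchikov functor}
We first recall the definition from \cite{LiuKZ,Liu}. Fix $\lambda\in\fh$. Let $\sS=\bigoplus_{\nu\in\Wa\lambda}S^\wedge_\nu$ be the sum of the completions of $S$, with idempotents $1_\nu$. It is flat over $S$ and carries an action of $\Wa$. The non-unital ring $\sQ=\sS\otimes_S\cQ_c$ therefore contains the spectral completions
\[
\sH=\sS\otimes_SH,\qquad\sH'=\sS\otimes_SH',\qquad\sB=\sS\otimes_SB .
\]
The first two are subrings, and the third is a bimodule over them.

Choose $\gamma\in Q^\vee$ with $\langle\alpha,\gamma\rangle\ll0$ for all positive $\alpha\in R$. Put $e=\sum_w1_{w\lambda+\gamma}$, where $w$ runs over coset representatives for the stabiliser in $W$ of the class of $\lambda$ in $\fh/Q^\vee$. The algebraic KZ functor is the exact functor
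\[
\bV_c^\lambda(M)=e\sS\otimes_SM=e\sH\otimes_HM
\]
with values in $e\sH e$-modules. By \cite{LiuKZ}, the algebra $e\sH e$ is isomorphic to a completion of the affine Hecke algebra with parameters $\exp(2\pi ic)$. That isomorphism only serves to name the target category. As in \cite{Liu}, we take $\gamma$ far enough for both $c$ and $c'$, and we identify the two targets through the first equality below.

\begin{prop}\label{prop:KZ}
In $\sQ$ we have $e\sH e=e\sH'e$ and $e\sB=e\sH$. Consequently $\bV^\lambda_{c'}\circ T\cong\bV^\lambda_c$, as functors to the derived category of $e\sH e$-modules.
\end{prop}

\begin{proof}
By Theorem \ref{theo:basis}(i), the polynomial $f=\fd(x,y)$ lies in $\bA_c(x,y)$, and $g=\fd(y,x)$ lies in $\bA_c(y,x)$. Hence
\[
fH\subseteq B,\qquad gB\subseteq H,\qquad fHg\subseteq H',\qquad gH'f\subseteq H .
\]
Both $f$ and $g$ are finite products of functions $\alpha-c_\alpha$ with $\alpha\in\Phi$. For $\gamma$ far enough, none of these vanishes at a point $w\lambda+\gamma$ with $w\in W$. So $ef$ and $eg$ are units of $e\sS$, and the four inclusions give the two equalities. Finally, for $M\in\Db(H)$,
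\[
\bV^\lambda_{c'}(T(M))=e\sB\Lotimes_HM=e\sH\Lotimes_HM=\bV^\lambda_c(M),
\]
and on both sides the algebra $e\sH e=e\sH'e$ acts by left multiplication in $\sQ$.
\end{proof}

The resulting isomorphism $e\sH'\otimes_{\sH'}\sB\to e\sH$ is multiplication in $\sQ$. By associativity, it is compatible with the products of translation bimodules for three parameters $c,c',c''$. This completes the proof of the theorem stated in the introduction.

\begin{thebibliography}{99}

\bibitem{BPS} D. Bayer, S. Popescu and B. Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. \textbf{534} (2001); arXiv:math/9912247.

\bibitem{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998).

\bibitem{BL} R. Bezrukavnikov and I. Losev, \emph{Etingof's conjecture for quantized quiver varieties}, Invent. Math. \textbf{223} (2021); arXiv:1309.1716.

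\bibitem{Che} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge University Press, 2005.

\bibitem{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997).

\bibitem{HX} W. Hu and C. Xi, \emph{$\mathcal D$-split sequences and derived equivalences}, Adv. Math. \textbf{227} (2011).

\bibitem{Kum} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem{LiuKZ} W. Liu, \emph{Knizhnik--Zamolodchikov functor for degenerate double affine Hecke algebras: algebraic theory}, Represent. Theory \textbf{26} (2022), 906--961.

\bibitem{Liu} W. Liu, \emph{Derived equivalences for trigonometric double affine Hecke algebras}, arXiv preprint, September 2022; published online by Cambridge University Press, 14 July 2025. Our comparisons are with the preprint.

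\bibitem{Losev} I. Losev, \emph{Derived equivalences for rational Cherednik algebras}, Duke Math. J. \textbf{166} (2017); arXiv:1406.7502.

\bibitem{OS} E. Opdam and M. Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. \textbf{220} (2009).

\bibitem{SS} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997).

\bibitem{Tits} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. \textbf{386}, Springer, 1974.

\bibitem{Web1} B. Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\bibitem{Web2} B. Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

\bibitem{Web3} B. Webster, \emph{Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology}, arXiv:2211.02099.

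\end{thebibliography}

\end{document}
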